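\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}\parskip=3pt
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[General components of the Noether-Lefschetz locus]{The numerical invariants of general components \\[5pt] of the Noether-Lefschetz locus}
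\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge 4$ we determine the degrees and self-intersections of the line bundles, on smooth surfaces of degree $d$ in $\PP^3$, whose Noether-Lefschetz locus is reduced and of maximal codimension. The answer is a single inequality for the discriminant, which for $d=4$ is the one found by Mori. We also show that every lattice of rank two satisfying the strict inequality, and the parity condition, is the Picard lattice of a general component.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_d$ be the space of smooth complex surfaces of degree $d\ge4$ in $\PP^3$. The Picard group of its very general member is generated by the hyperplane class $H$. The other surfaces form the Noether-Lefschetz locus $\NL_d$, which has countably many irreducible components. Their codimensions lie between $d-3$ and $p_g=\binom{d-1}{3}$ (see \cite{CGGH,Green,Voisin}). A component is called general if it has codimension $p_g$, and special otherwise.

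Ciliberto, Harris and Miranda proved that general components exist and are dense \cite{CHM}. Further ones were obtained from determinantal curves and surfaces in \cite{Lopez,CL,LLV}, and Bruzzo, Grassi and Lopez used determinantal curves to extend existence and density to a class of normal threefolds \cite{BGL}. More recently, Hodge-theoretic methods have given general criteria for density \cite{KU,Mason}, and have shown that the special components are not Zariski dense \cite{BKU}.

These results provide infinitely many general components, but do not say which line bundles occur on them. For quartics the list is known by work of Mori \cite{Mori}. For $d\ge5$, where the period map is far from surjective, we know of no earlier description. In this paper we give the list in every degree.

\begin{defn}
Let $S\in U_d$ and let $L$ be a line bundle on $S$. We denote by $\NL(S,L)$ the germ at $S$ of the locus in $U_d$ where $c_1(L)$ stays of type $(1,1)$. It is defined by $p_g$ holomorphic equations. The pair $(S,L)$ is {\bf regular} if their differentials are independent at $S$. The {\bf discriminant} of $L$ is $\delta(L)=(L\cdot H)^2-d\,L^2$.
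\end{defn}

So a general component is generically reduced, with its Hodge-theoretic scheme structure, exactly when it comes from a regular pair. By Riemann-Roch one always has $L^2\equiv d\,L\cdot H \pmod 2$. Our main result is that there is just one more condition.

\begin{bthm}\label{main}
Let $d\ge4$, $e$ and $k$ be integers with $k\equiv de\pmod 2$, and let $m$ be the distance from $e-\binom d2$ to the nearest multiple of $d$. There is a regular pair $(S,L)$ with $S\in U_d$, $L\cdot H=e$ and $L^2=k$ if and only if
\begin{equation}\label{bound}
e^2-dk\ \ge\ \frac{d(d-1)(d-3)(d+4)}{12}+m^2 .
\end{equation}
\end{bthm}

Away from the case of equality we can also prescribe the whole Picard group.

\begin{bthm}\label{picard}
If the inequality \eqref{bound} is strict, the regular pair in Theorem \ref{main} can be chosen with $\Pic(S)=\ZZ H\oplus\ZZ L$. In particular $\NL_d$ has a general component whose very general member has Picard lattice
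$\left(\begin{smallmatrix} d&e\\ e&k\end{smallmatrix}\right)$.
\end{bthm}

Strictness cannot be dropped (Example \ref{quintic}). In terms of curves we obtain:

\begin{bcor}\label{curves}
Let $d\ge 4$, $e>0$ and $g$ be integers, and let $m$ be as above. If
\[ 2de\ \le\ g\ <\ \frac{e^2-m^2}{2d}+\frac{(d-4)e}{2}+1-\frac{(d-1)(d-3)(d+4)}{24}, \]
then there are a surface $S\in U_d$ and a smooth connected curve $C\subset S$, of degree $e$ and genus $g$, such that $\Pic(S)=\ZZ H\oplus\ZZ C$.
\end{bcor}

The existence statements rest on two known constructions. Close to the bound we use determinantal surfaces, as in \cite{Lopez,Beauville,BGL,LLV}, allowing a block of zeros in the matrix. For larger discriminants we use the degeneration to the union of a plane and a surface of degree $d-1$, as in \cite{CHM}, with arbitrary multiplicities at the base points.

The harder part is the necessity of \eqref{bound}, because we have no a priori control of the groups $H^1(L(j))$. We view $L$ as a sheaf on $\PP^3$ and cut it in two by means of the tilt stability of Bayer, Macr\`i and Toda \cite{BMT}. Regularity fixes the sign of the Euler pairing of the two pieces, in the spirit of \cite{DLP}, and we show that if \eqref{bound} fails this sign cannot be correct for all the cuts in a certain one-parameter family. The family is modelled on the Brill-Noether slopes of \cite{Li}. Tilt stability was applied to Noether-Lefschetz loci by Feyzbakhsh and Thomas \cite{FT}, who obtained a lower bound of order $d^2$ for the discriminant of any nontrivial line bundle of degree zero.

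When \eqref{bound} fails, Theorem \ref{main} says that every component of $\NL(S,L)$ either has codimension less than $p_g$ or is everywhere non-reduced. We do not decide whether there can be non-reduced ones of codimension $p_g$.

\section{Examples}

\begin{example}
For $d=4$ the discriminant is congruent to $0$, $1$ or $4$ modulo $8$, and \eqref{bound} is equivalent to $\delta\ge9$. For a curve of degree $e$ and genus $g$ this is Mori's inequality $g<e^2/8$.
\end{example}

\begin{example}\label{quintic}
For $d=5$ the discriminant is congruent to $0$, $4$ or $6$ modulo $10$, and \eqref{bound} is equivalent to $\delta\ge30$. Lines and conics, which give the special components \cite{Voisin}, have $\delta=16$ and $\delta=24$.

Equality holds in \eqref{bound} for $(e,k)=(0,-6)$, the invariants of the difference of two skew lines. Here $\chi(L)=2$ and $h^0(L)=0$, so that $h^0(H-L)\ge2$. If $H$ and $L$ generated $\Pic(S)$, every curve on $S$ would have degree divisible by $5$, and all members of $|H-L|$ would be irreducible. This is impossible, as $(H-L)^2=-1$. Hence Theorem \ref{picard} does not extend to this case.
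\end{example}

\begin{example}
For $d=6$ the smallest discriminant of a regular pair is $84$, $85$, $76$ or $81$, according as $e\equiv 0$, $\pm1$, $\pm2$ or $3 \pmod 6$.
\end{example}

\begin{example}
On $\PP^3$ the construction of \cite{BGL} gives the surfaces defined by $d\times d$ matrices of linear forms. They have $m=0$ and $\delta=d^2(d^2-1)/12$, which exceeds the bound by $d(d-1)$. Since $m\le d/2$, Theorem \ref{picard} applies whenever $e^2-dk\ge d^2(d^2-1)/12$.
\end{example}

\section{Numerical invariants and maximal codimension}

In this section and in Proposition \ref{matrices} we also allow $d=3$, in which case every pair is regular. We regard $L$ as a sheaf on $\PP^3$, and all $\Ext$ groups are taken on $\PP^3$. Let $P(t)=\chi(L(t))$, $e=L\cdot H$ and $k=L^2$. By Riemann-Roch,
\begin{equation}\label{ms}
\begin{split}
m(L)&:=P(-1)-P(-2)=e-\tbinom d2,\\
s(L)&:=P(-1)+P(-2)=k-(d-1)e+\tfrac16 d(d-1)(2d-1),
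\end{split}
\end{equation}
and therefore
\[ \delta(L)=\frac{d^2(d^2-1)}{12}+m(L)^2-d\,s(L). \]
For arbitrary integers $e,k$, the right-hand sides of \eqref{ms} have the same parity if and only if $k\equiv de \pmod 2$.

Twisting and dualizing $L$ change neither $\NL(S,L)$ nor $\delta(L)$, while $m(L(j))=m(L)+jd$ and $m(L^{-1}(d-1))=-m(L)$. The first term on the right of \eqref{bound} equals $d^2(d^2-1)/12-d(d-1)$. Hence \eqref{bound} is equivalent to
\begin{equation}\label{hilb}
\min_{j\in\ZZ}\ \bigl(P(j)+P(j+1)\bigr)\le d-1,
\end{equation}
and the two inequalities are strict at the same time.

\begin{prop}\label{ext}
\begin{enumerate}
\item[(i)] The pair $(S,L)$ is regular if and only if $\Ext^2(L,L)=0$.
\item[(ii)] If $(S,L)$ is regular, then for each $j$ either $H^0(L(j))=0$ or $H^2(L(j))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The local-to-global spectral sequence gives an exact sequence
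\[ 0\to\Ext^1(L,L)\to H^0(\OO_S(d))\to H^2(\OO_S)\to\Ext^2(L,L)\to0 . \]
The first term consists of the first order deformations of $S$ to which $L$ extends, so it is the tangent space to $\NL(S,L)$. It has codimension $p_g$ if and only if the last term vanishes.

(ii) Suppose that there are nonzero sections $\sigma$ of $L(j)$ and $\sigma'$ of $L^{-1}(d-4-j)$. View $\sigma'$ as an element of $\Ext^1(L,\OO_{\PP^3}(-4-j))$ and compose it with $\sigma$. We get an element of $\Ext^1(L,L(-4))=\Ext^2(L,L)^*$ whose image in $H^0(\mathcal Ext^1(L,L(-4)))=H^0(\OO_S(d-4))$ is $\sigma\sigma'\ne0$.
\end{proof}

\section{Components of maximal codimension from matrices and degenerations}

Let $\pi\colon\PP^3\smallsetminus\{o\}\to\PP^2$ be the projection from $o=(0:0:0:1)$. Fix integers $a\ge c\ge0$ and $b\ge1$ with $a+b+c=d\ge 3$, and set
\[ E=\OO_{\PP^2}(1)^{\oplus a}\oplus\OO_{\PP^2}^{\oplus b}\oplus\OO_{\PP^2}(-1)^{\oplus c}. \]
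A morphism $\phi\colon E(-1)\to E$ defines an exact sequence
\begin{equation}\label{res}
0\to\pi^*E(-1)\xrightarrow{\ x_3-\phi\ }\pi^*E\to L\to0 .
\end{equation}
The sheaf $L$ is supported on the surface $S$ of degree $d$ with equation $\det(x_3-\phi)=0$. This surface does not contain $o$, and $\pi_*L=E$.

\begin{prop}\label{matrices}
Let $\phi$ be general.
\begin{enumerate}
\item[(i)] $S$ is smooth, $L$ is a line bundle on $S$, the pair $(S,L)$ is regular, and $m(L)=a-c$, $s(L)=a+c$.
\item[(ii)] If $d\ge4$ and $b\ge2$, there are arbitrarily small deformations $(S',L')$ of $(S,L)$ with $\Pic(S')=\ZZ H\oplus\ZZ L'$.
\item[(iii)] Let $c=0$, let $\Pi$ be a general plane through $o$, and let $C=S\cap\Pi$. Every line bundle on $C$ close to $L_{|C}$ is of the form $L'_{|C}$, for a small deformation $(S',L')$ with $S'\cap\Pi=C$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $\CC^d=V_1\oplus V_0\oplus V_{-1}$ according to the splitting of $E$. Let $\cM$ be the space of matrices that map $V_1$ into $V_1\oplus V_0$. In local trivializations, evaluation of $\phi$ at a point is a surjection onto $\cM$. By generic smoothness it is enough to show that the locus in $\cM$ where $\det$ and its differential vanish has codimension at least $4$.

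Consider first the matrices that kill a plane $K\subset\CC^d$ with $\dim K\cap V_1=i$. Such planes depend on $2(d-2)-i(b+c-2+i)$ parameters and each imposes $2d-ic$ conditions. So these matrices have codimension at least $4+i(b-2+i)\ge4$. At a matrix of corank one, with right kernel $v$ and left kernel $u$, the differential of $\det$ is proportional to $M\mapsto uMv$. It vanishes on $\cM$ only if $v\in V_1$ and $u\in V_{-1}^*$. Then two disjoint blocks, of sizes $(a+b)\times a$ and $c\times(b+c)$, fail to have maximal rank. This happens in codimension $2b+2\ge4$.

Hence $S$ is smooth and $L$ is a line bundle. From \eqref{res} we get an exact sequence
\[ H^1(\End E(1))\to\Ext^2(L,L)\to H^2(\End E) \]
whose outer terms vanish, so the pair is regular. Finally $P(-1)=\chi(E(-1))=a$ and $P(-2)=\chi(E(-2))=c$.

(ii) The first summand of $E$ gives a section of a twist of $L$. Let $\Gamma\subset S$ be its zero scheme. The ideal sheaf of $\Gamma$ in $\PP^3$ is generated by the maximal minors of the matrix obtained by deleting the first row of $x_3-\phi$. They have degree at most $d-1$, so $\mathcal I_\Gamma(d-1)$ is globally generated.

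To see that $\Gamma$ is smooth we repeat the previous count with $(d-1)\times d$ matrices. Those whose left kernel contains a plane $K$ with $\dim K\cap V_{-1}^*=i$ have codimension at least $6+i(b-3+i)\ge6$. At a matrix of rank $d-2$ the degeneracy locus is smooth, unless the left kernel lies in $V_{-1}^*$ and the right kernel meets $V_1$. This happens in codimension $(b+1)+b\ge5$. Thus $\Gamma$ is smooth. It is also connected, because $H^1(\OO_S(-\Gamma))$ is dual to the first cohomology of a twist of $E$.

On the blow-up $W$ of $\PP^3$ along $\Gamma$, the strict transform of $S$ is very ample, and its adjoint bundle is the pullback of $\OO(d-4)$, which is globally generated. By \cite[Thm.~1]{RS}, applied as in \cite[Lemma 4.1]{BGL}, we have $\Pic(W)\simeq\Pic(S')$ for a very general $S'\in|\mathcal I_\Gamma(d)|$.

(iii) The restriction of $E$ to the line $\pi(\Pi)$ is rigid. Hence it is the direct image of every line bundle $\xi$ on $C$ close to $L_{|C}$. Multiplication by $x_3$ on $\pi_*\xi$ is a matrix $\psi$ close to the restriction of $\phi$, and $\xi$ is the cokernel of $x_3-\psi$ on $\Pi$. It suffices to lift $\psi$ to a matrix on $\PP^2$ close to $\phi$.
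\end{proof}

\begin{prop}\label{degeneration}
Let $d\ge4$, $0\le m\le d/2$ and $s\le m$, with $s\equiv m\pmod2$. There is a regular pair $(S,L)$ of degree $d$ with $m(L)=m$, $s(L)=s$ and $\Pic(S)=\ZZ H\oplus\ZZ L$.
\end{prop}

\begin{proof}
We first choose integers $n_1,\dots,n_{4d-6}$ such that
\begin{equation}\label{ni}
\sum n_i=2d-3-m,\qquad \sum n_i(n_i-1)=m-s .
\end{equation}
By Gauss' theorem on triangular numbers, $(m-s)/2=\epsilon+2\sum_{j=1}^3\binom{u_j}2$ for some $u_j\in\ZZ$ and $\epsilon\in\{0,1\}$. Take the six numbers $u_j$, $1-u_j$, the number $-\epsilon$, then $2d-6-m+\epsilon$ ones, and complete with zeros. This is possible because $0\le 2d-6-m+\epsilon\le4d-13$.

\emph{The central fibre.} Let $(T,L_T)$ be a pair of degree $d-1$ given by Proposition \ref{matrices} for $(a,b,c)=(m,d-1-m,0)$. Let $C=T\cap\Pi$ be as in (iii) there; it is a smooth curve of genus $g=\binom{d-2}2\ge 1$. Fix distinct points $p_1,\dots,p_{4d-6}\in C$. The line bundles
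\[ \xi=L_T^{-1}(d-1)_{|C}\bigl(-\textstyle\sum n_ip_i\bigr),\qquad \Lambda=\OO_C(d)\bigl(-\textstyle\sum p_i\bigr) \]
have degrees $g$ and $2g$. After a small deformation of $T$ we may assume that $\xi$ is general. Then $\xi=\OO_C(A)$ and $\Lambda\otimes\xi^{-1}=\OO_C(A')$ for non-special effective divisors $A$ and $A'$. Moreover $A+A'$ is a general member of the base-point free system $|\Lambda|$, which has dimension $g$. So
\[ D=p_1+\dots+p_{4d-6}+A+A'=p_1+\dots+p_{d(d-1)} \]
is a reduced member of $|\OO_C(d)|$. Give the points of $A$ multiplicity $n_i=1$, and those of $A'$ multiplicity $n_i=0$. Let $\widetilde\Pi$ be the blow-up of $\Pi$ along $D$, with exceptional curves $E_i$. The line bundles $L_T$ and $L_\Pi=\OO_{\widetilde\Pi}((d-1)H-\sum n_iE_i)$ agree on $C$, and glue to a line bundle $L_0$ on $S_0=T\cup_C\widetilde\Pi$.

\emph{Smoothing.} Let $\Pi=\{x_0=0\}$ and consider the surfaces $x_0F+tG=0$. Here $F$ varies near an equation of $T$, $G$ varies near a form of degree $d$ that cuts out $D$ on $C$, and $t$ varies near $0$. Let $B$ be the space of these parameters. Blowing up $\{x_0=t=0\}$ in the total space, we obtain a semistable family $f\colon\mathcal S\to B$ with central fibre $S_0$. The fibres with $t\ne0$ are smooth surfaces of degree $d$. The exact sequence
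\[ 0\to H^1(\OO_C)\to H^2(\OO_{S_0})\to H^2(\OO_T)\to0 \]
and its analogues on the other fibres over $t=0$ show that $R^2f_*\OO_{\mathcal S}$ is locally free of rank $p_g$.

After shrinking $B$, the class $\gamma=c_1(L_0)$ extends to $\mathcal S$. Through the exponential sequence it defines a section $\sigma$ of $R^2f_*\OO_{\mathcal S}$, which vanishes exactly where $\gamma$ is the class of a line bundle. We claim that the restriction of $\sigma$ to $t=0$ is a submersion at the origin. Its differential maps onto $H^2(\OO_T)$, since $(T,L_T)$ is regular. If $F$ is fixed, $\sigma$ takes values in $H^1(\OO_C)$, and by the Mayer-Vietoris sequence it is, up to sign, a logarithm of $(L_T\otimes L_\Pi^{-1})_{|C}\in\Pic^0(C)$. As $A'$ is non-special, any small motion of $A$ can be accompanied by a motion of $A'$ that keeps $D$ in $|\OO_C(d)|$. As $A$ is non-special, these motions give all of $H^1(\OO_C)$. This proves the claim.

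Therefore the zero locus $Z$ of $\sigma$ is smooth near the origin, and $t$ is a coordinate on it. A nearby point of $Z$ with $t\neq 0$ gives a pair $(S,L)$. This pair is regular, because there $\sigma$ is a submersion and is the pullback of the equations of $\NL(S,L)$. We have $L\cdot H=L_T\cdot H+d-1$ and $L^2=L_T^2+(d-1)^2-\sum n_i^2$. By \eqref{ms} and \eqref{ni} this gives
\[ m(L)=m(L_T)=m,\qquad s(L)=s(L_T)-\sum n_i(n_i-1)=s . \]

\emph{The Picard group.} Take $S$ very general in $Z$. We show that it has Picard number two. For $d=4$ this follows from the local Torelli theorem, so let $d\ge5$. The monodromy around $t=0$ is unipotent and has finite order on $\Pic(S)$, so it acts trivially there. By the local invariant cycle theorem, every element of $\Pic(S)$ has a multiple that comes from a class $\gamma'\in H^2(S_0,\ZZ)$. The section of $R^2f_*\OO_{\mathcal S}$ defined by $\gamma'$ vanishes on $Z$.

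Now $Z\cap\{t=0\}$ maps onto $\NL(T,L_T)$. By Proposition \ref{matrices}(ii), after subtracting a combination of $\gamma$ and $H$ we may assume that $\gamma'_{|T}=0$. Write $\gamma'_{|\widetilde\Pi}=n'H-\sum n_i'E_i$. By Proposition \ref{matrices}(iii), the relation $\sum n_i'p_i\sim n'H$ holds on $C$ for all divisors near $D$ in $|\OO_C(d)|$. The monodromy group of this linear system is the full symmetric group, so $(n_i'-n_j')(p_i-p_j)\sim0$ for general $p_i,p_j$. Hence the $n_i'$ are all equal, and $\gamma'$ is a multiple of the class of the divisor of $\mathcal S$ swept out by the surfaces $\widetilde\Pi$. It therefore restricts to zero on $S$, as required.

Finally, take $p_i\in A$ and $p_j\in A'$. The class $E_i-E_j$ on $\widetilde\Pi$ and the zero class on $T$ glue to an integral class on $S_0$. On $S$ it has intersection number $0$ with $H$ and $1$ with $L$. Since $H$ is primitive, $\ZZ H\oplus\ZZ L$ is saturated in $H^2(S,\ZZ)$.
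\end{proof}

\section{Obstructions from tilt stability}\label{tilt}

We write $\OO=\OO_{\PP^3}$ and identify the Chern characters of objects of $D^b(\PP^3)$ with numbers. Set $\Delta=c_1^2-2\rk\cdot\ch_2$. By Riemann-Roch,
\begin{equation}\label{rr}
\chi(F,F)=\rk(F)^2-2\Delta(F),\qquad \chi(F,L(t))=\rk(F)P(t)-c_1(F)P'(t)+d\ch_2(F).
\end{equation}

For $\beta\in\RR$, let $\cA_\beta$ be the abelian category of complexes $F$ with cohomology in degrees $-1$ and $0$, such that all Harder-Narasimhan slopes of $\mathcal H^{-1}(F)$ are $\le\beta$ and all those of $\mathcal H^0(F)$ are $>\beta$. Torsion sheaves have slope $+\infty$. On $\cA_\beta$ one has $c_1-\beta\rk\ge0$. For $\alpha>\beta^2/2$, tilt stability at the point $(\beta,\alpha)$ is defined on $\cA_\beta$ by the slope
\[ \nu=\frac{\ch_2-\alpha\rk}{c_1-\beta\rk}, \]
with $\nu=+\infty$ if the denominator vanishes (the numerator is then $\geq 0$). A semistable $F\in\cA_\beta$ has the phase $\varphi\in(0,1]$ given by $\nu(F)=-\cot\pi\varphi$, and $F[i]$ has phase $\varphi+i$. We use the following facts from \cite{BMT} and \cite[\S\S3--4 and Prop.~B.2]{BMS}; see \cite[\S2]{Li} for these coordinates.
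\begin{itemize}
\item[(T1)] Harder-Narasimhan filtrations exist. The largest and smallest phases $\varphi^+(F)$, $\varphi^-(F)$ of a nonzero $F\in D^b(\PP^3)$ are continuous functions of $(\beta,\alpha)$.
\item[(T2)] Semistable objects satisfy $\Delta\ge0$. Line bundles are always semistable, up to shift.
\item[(T3)] If $F\in\cA_\beta$ is semistable at $(\beta,\alpha)$ and $\nu(F)$ is finite, then $F$ is semistable, with the same phase, at all points above the parabola $\alpha=\beta^2/2$ on the line of slope $\nu(F)$ through $(\beta,\alpha)$.
\end{itemize}

For $p<q$, the \emph{chord} $\kappa=(p,q)$ is the open segment joining the points of the parabola with $\beta=p$ and $\beta=q$. We write $\kappa+n=(p+n,q+n)$, and $(p',q')\le(p,q)$ if $p'\le p$ and $q'\le q$. Let $\varphi_\kappa\in(0,1)$ be the phase corresponding to the slope $(p+q)/2$. At every point of $\kappa$, the difference $\nu-(p+q)/2$ has numerator
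\[ N_\kappa=\ch_2-\frac{p+q}2\,c_1+\frac{pq}2\rk . \]
Choose a point of $\kappa$, and let $\cD_\kappa^{>}$, $\cD_\kappa^{\ge}$, $\cD_\kappa^{\le}$, $\cD_\kappa^{<}$ be the classes of objects all of whose phases are, respectively, $>$, $\ge$, $\le$, $<\varphi_\kappa$. They are closed under extensions, and tensoring by $\OO(n)$ takes them to the classes for $\kappa+n$. By (T2),
\begin{equation}\label{lb}
\OO(n)\in\cD_\kappa^>\ \text{ if } n>q,\qquad \OO(n)[1]\in\cD_\kappa^\le\ \text{ if } n\le p .
\end{equation}

\begin{lemma}\label{chords}
The four classes do not depend on the chosen point of $\kappa$. If $\kappa'\le\kappa$, then $\cD^>_\kappa\subset\cD^>_{\kappa'}$ and $\cD^\le_{\kappa'}\subset\cD^\le_\kappa$. If both ends of $\kappa'$ are strictly smaller than the corresponding ends of $\kappa$, then $\cD^\ge_\kappa\subset\cD^>_{\kappa'}$.
\end{lemma}

\begin{proof}
If $\varphi^-(F)=\varphi_\kappa$ at one point of $\kappa$, then $F$ has a nonzero map to a semistable object of phase $\varphi_\kappa$, and by (T3) we get $\varphi^-(F)\le\varphi_\kappa$ on all of $\kappa$. By continuity, $\varphi^-(F)>\varphi_\kappa$ holds either everywhere on $\kappa$ or nowhere. So $\cD_\kappa^>$ is well defined, and similarly $\cD_\kappa^<$. The other two classes are their orthogonals.

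If $p'<p<q'<q$ the chords cross, and at the common point we see that $\cD^\ge_\kappa\subset\cD^>_{\kappa'}$. The last assertion follows by moving the chord in small steps. It implies the second one, because an object of $\cD^>_\kappa$ lies in $\cD^>_{\kappa+\epsilon}$ for small $\epsilon>0$.
\end{proof}

The sheaf $L$ belongs to every $\cA_\beta$. By a \emph{cut} of $L$ along $\kappa$ we mean the unique triangle
\[ X\to L\to Y \]
with $X\in\cD_\kappa^>$ and $Y\in\cD^\le_\kappa$ (first kind), or with $X\in\cD_\kappa^\ge$ and $Y\in\cD^<_\kappa$ (second kind). By Lemma \ref{chords} it is a short exact sequence in $\cA_\beta$ for every $p<\beta<q$. In particular $X$ is a sheaf, the kernel $\mathcal H^{-1}(Y)$ of $X\to L$ is torsion free, and $0\le c_1(X)-\beta\rk (X)\le d$ for all these $\beta$. Hence
\begin{equation}\label{rank}
(q-p)\rk (X)\le d .
\end{equation}
If $X$ and $Y$ are both nonzero, then $\rk (X)\ge1$. Indeed, otherwise $X$ is a subsheaf of $L$, and $Y$ is a sheaf of dimension at most one, which has phase $1$.

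\begin{lemma}\label{euler}
Let $(S,L)$ be regular. If a cut satisfies $\Hom(X(4),X)=\Hom(L(4),Y)=0$, then $\chi(X,Y)\le0$.
\end{lemma}

\begin{proof}
By Serre duality $\Ext^3(X,X)=\Ext^3(Y,L)=0$. Hence the maps
\[ \Ext^2(L,L)\to\Ext^2(X,L)\to\Ext^2(X,Y) \]
are surjective, and $\Ext^2(X,Y)=0$ by Proposition \ref{ext}. The groups $\Ext^i(X,Y)$ also vanish for $i\le0$, by comparing phases, and for $i\ge4$.
\end{proof}

For the rest of this section we assume, aiming at a contradiction, that
\begin{equation}\label{absurd}
(S,L)\text{ is regular, and } P(j)+P(j+1)\ge d\text{ for all } j\in\ZZ .
\end{equation}
Write $P(t)=\frac d2(t+\theta)^2+P_0$. Choosing $j$ with $-1\le j+\theta\le0$, we see that $P_0\ge d/4$. In particular $P$ is positive, so for each $j$ exactly one of $H^0(L(j))$ and $H^2(L(j))$ is nonzero, by Proposition \ref{ext}. After twisting we may assume that
\begin{equation}\label{norm}
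H^0(L(-1))=H^2(L)=0,\qquad H^0(L)\ne0,\qquad H^2(L(-1))\ne0 .
\end{equation}
Set $x=P(0)$ and $y=P(-1)$. Replacing $L$ by $L^{-1}(d-3)$ preserves \eqref{absurd} and \eqref{norm} and exchanges $x$ and $y$. So we may assume that
\begin{equation}\label{xy}
x-y=d\bigl(\theta-\tfrac12\bigr)\ge0,\qquad x+y\ge d,\qquad y\ge d/4 .
\end{equation}
The next lemma will provide the vanishings required in Lemma \ref{euler}.

\begin{lemma}\label{spread}
Let $\ell=(\theta-\frac78,\theta+\frac78)$. Then $L\in\cD_\ell^<$ and $L(4)\in\cD_\ell^>$. Moreover $\theta<\frac{15}8$.
\end{lemma}

\begin{proof}
Consider the chords $\kappa=(\theta-R,\theta+R)$. Since $\ch_2(L)=d(\theta-2)$, we have $N_\kappa(L)=-2d$ and $N_\kappa(L(4))=2d$. For $R>d/2$ all cuts of $L$ and $L(4)$ along $\kappa$ are trivial, by \eqref{rank}, so that $L\in\cD_\kappa^<$ and $L(4)\in\cD^>_\kappa$. Suppose that this fails for some $R\ge7/8$, and take the largest such $R$. By continuity $L\in\cD^\le_\kappa$ and $L(4)\in\cD^\ge_\kappa$.

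If $L\notin\cD_\kappa^<$, take the cut of $L$ of the second kind along $\kappa$, and set $F=X$. Otherwise $L(4)\notin\cD_\kappa^>$; take the cut of $L$ of the first kind along $\kappa-4$, and set $F=Y(4)[-1]$. In both cases $X$ and $Y$ are nonzero, and $F$ is, up to shift, semistable of phase $\varphi_\kappa$ along $\kappa$. So $N_\kappa(F)=0$ and $\Delta(F)\ge0$, and $r=\rk(F)=\rk(X)$ satisfies $1\le r\le d/(2R)$.

In both cases Lemma \ref{chords} gives $X(4)\in\cD^>_\kappa$ and $Y\in\cD_\kappa^\le$. The triangle $Y[-1]\to X\to L$ shows that $X\in\cD_\kappa^\le$, whence $\Hom(X(4),X)=0$. Also $\Hom(L(4),Y)=0$: in the first case because $Y\in\cD^<_\kappa$, and in the second because $L(4)\in\cD^>_{\kappa-4}$. Thus $\chi(X,Y)\le0$ by Lemma \ref{euler}. On the other hand, Serre duality and \eqref{rr} give
\[ \chi(X,Y)=\chi(F,L)-\chi(F,F)=r\Bigl(P_0+\frac{dR^2}2\Bigr)-r^2+2\Delta(F)\ge rd\Bigl(\frac14+\frac{R^2}2-\frac1{2R}\Bigr), \]
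which is positive for $R\ge 7/8$. This proves the first assertion.

Finally $\Hom(L(4),\OO(1)[1])=H^2(L(-1))^*\ne0$. So $\OO(1)[1]\notin\cD^\le_\ell$, and $\theta-\frac78<1$ by \eqref{lb}.
\end{proof}

For $\lambda\ge1$, let $X_\lambda\to L\to Y_\lambda$ be the cut of the first kind along $\kappa_\lambda=(-3,\lambda-3)$. Define the integers
\[ r_\lambda=\rk (X_\lambda),\qquad c_\lambda=c_1(Y_\lambda(3)),\qquad v_\lambda=\tfrac12c_\lambda-\ch_2(Y_\lambda(3)), \]
and set
\[ \lambda_0=\max\{1,\theta-\tfrac18\}<2,\qquad \eta=\min\{y,d/2\}\ge d/4 . \]

\begin{lemma}\label{constraints}
The triple $(r,c,v)=(r_\lambda,c_\lambda,v_\lambda)$ takes finitely many values, and:
\begin{enumerate}
\item[(i)] $Y_\lambda\ne0$, $\ 0\le \lambda r\le d$, $\ 0\le c\le d$, and $2v+(\lambda-1)c\ge0$.
\item[(ii)] If $(r',c',v')$ is the triple of some $\lambda'$ with $1\le\lambda'<\lambda$, then
\[ c-c'\ge\lambda'(r'-r),\qquad (\lambda'-1)(c-c')\le2(v'-v)\le(\lambda-1)(c-c'). \]
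\item[(iii)] If $\lambda<3$, then $r>0$ and $r+c+v\ge y$.
\item[(iv)] If $\lambda_0\le\lambda\le35/8$, then
\begin{align}
r(y-r)+(d-4r)v+2c(c+r)-c(d-x+y)&\le0,\label{Q}\\
r(\eta-r)+(d-4r)v+2c(c+r-\eta)&\le0.\label{Qhat}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\mu\geq 1$ we have $-2N_{\kappa_\mu}(Y_\lambda)=2v+(\mu-1)c$. Moreover, by \eqref{lb},
\begin{equation}\label{h2}
H^2(X_\lambda(-1))^*=\Hom(X_\lambda,\OO(-3)[1])=0 .
\end{equation}

(i) By \eqref{norm} and \eqref{h2} we have $X_\lambda\ne L$. The bounds for $r$ and $c$ follow from \eqref{rank} and the inequality preceding it. The last inequality says that $N_{\kappa_\lambda}(Y_\lambda)\le0$.

(ii) By Lemma \ref{chords} the map $X_\lambda\to L$ factors through $X_{\lambda'}$. The quotient $G=X_{\lambda'}/X_\lambda$ lies in $\cA_\beta$ for all $-3<\beta<\lambda'-3$, and its class is $[Y_\lambda]-[Y_{\lambda'}]$. Letting $\beta$ tend to $\lambda'-3$ gives the first inequality. As $G$ is a quotient of $X_{\lambda'}$ and a subobject of $Y_\lambda$, we have $N_{\kappa_{\lambda'}}(G)\ge0\ge N_{\kappa_\lambda}(G)$, which gives the other two. Taking $\lambda'=1$ we see that $v$ is bounded, so there are finitely many triples.

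(iii) By \eqref{lb}, $H^i(Y_\lambda)=H^i(Y_\lambda(-1))=0$ for $i\le0$. Since $H^0(L)\ne0$ we get $X_\lambda\ne0$, and so $r>0$. Next, $H^3(X_\lambda)^*=\Hom(X_\lambda,\OO(-4))=0$, so that $H^2(Y_\lambda)=0$ by \eqref{norm}, and $\chi(Y_\lambda)\le0$. Similarly $H^0(X_\lambda(-1))=0$, and \eqref{h2} gives $\chi(X_\lambda(-1))\le0$. Therefore
\[ r+c+v=\chi(Y_\lambda(-1))-\chi(Y_\lambda)\ge y . \]

(iv) Since $\frac12\le\theta<\frac{15}8$, in this range we have $\ell-4\le\kappa_\lambda\le\ell$. By Lemmas \ref{chords} and \ref{spread}, the objects $L(4)$ and $X_\lambda(4)$ lie in $\cD_\ell^>$, while $L$, $Y_\lambda$, and hence $X_\lambda$, lie in $\cD_\ell^\le$. So Lemma \ref{euler} applies. By \eqref{rr} and the equality $P'(-1)=x-y-d/2$, the number
\[ \chi(X_\lambda,Y_\lambda)=-\chi(Y_\lambda(3),L(-1))-\chi(Y_\lambda,Y_\lambda) \]
is the left-hand side of \eqref{Q}. Then \eqref{Qhat} follows, because $y\ge\eta$ and, by \eqref{xy}, $d-x+y\le2\eta$.
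\end{proof}

\begin{lemma}\label{small}
If $\lambda_0\le\lambda<3$ and $r_\lambda<d/4$, then $v_\lambda<0$ and $\theta\le9/8$.
\end{lemma}

\begin{proof}
Suppose that $v\ge0$. Set $\rho=\eta-r>0$ and $\tau=\rho-c$, so that $v\ge\tau$ by Lemma \ref{constraints}(iii). The left-hand side of \eqref{Qhat} is $Q=r\rho+(d-4r)v-2c\tau$. Since $2c\tau\le\rho^2/2$ we have $Q\ge r\rho-\rho^2/2$. Since $d\ge2\eta$ we also have
\[ Q\ge r\rho+\tau(d-4r-2\rho+2\tau)\ge r\rho+2\tau(\tau-r)\ge r\rho-r^2/2 . \]
As $r$ and $\rho$ are positive, one of these two bounds is positive, which contradicts \eqref{Qhat}.

Suppose next that $\theta>9/8$, so that $d-x+y<3d/8$. Set $w=d/4-r$. Then $0<w\le d/4$ and $v\ge w-c$. The left-hand side of \eqref{Q} is at least
\[ 4w^2-\bigl(6w-\tfrac d8\bigr)c+2c^2\ \ge\ 4w^2-\tfrac{11}2wc+2c^2\ >\ 0, \]
again a contradiction.
\end{proof}

\begin{lemma}\label{jump}
We have $r_\lambda<d/4$ for every $\lambda\ge\lambda_0$.
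\end{lemma}

\begin{proof}
Suppose not, and let $\lambda$ be the supremum of the $\lambda'\ge\lambda_0$ with $r_{\lambda'}\ge d/4$. By Lemma \ref{constraints}(i) we have $\lambda\le4$. As there are finitely many triples, there is one, $(r,c,v)$, that occurs for parameters greater than $\lambda$ and arbitrarily close to it. There is another, $(r',c',v')$, with $r'\ge d/4$, that occurs for parameters in $[\lambda_0,\lambda]$ arbitrarily close to $\lambda$. Both satisfy \eqref{Qhat}.

This inequality is homogeneous, so we divide $d$, $\eta$ and the two triples by $d$, and keep the same letters. Write
\[ r=\tfrac14-w,\qquad r'=\tfrac14+\epsilon,\qquad \eta=\tfrac14+h,\qquad z=c-\lambda w,\qquad z'=c'+\lambda\epsilon, \]
so that $0<w\le\frac14$, $\epsilon\ge0$ and $0\le h\le\frac14$. Passing to the limit in Lemma \ref{constraints}(i) and (ii), we get $z\ge z'$ and
\[ u:=v+\tfrac12(\lambda-1)c=v'+\tfrac12(\lambda-1)c'\ \ge\ 0 . \]
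The two instances of \eqref{Qhat} become
\begin{align}
(\tfrac14-w)(h+w)+4wu&\le2c(h-z),\label{one}\\
(\tfrac14+\epsilon)(h-\epsilon)-4\epsilon u&\le2c'(h-z').\label{two}
\end{align}
Since $c=z+\lambda w>0$, the first gives $z\le h$. Thus
\begin{equation}\label{chain}
0\le\lambda\epsilon\le z'\le z\le h .
\end{equation}

\emph{Case $h>0$.} Multiply \eqref{one} by $\epsilon$ and \eqref{two} by $w$, and add. Dropping the term $2\lambda\epsilon w(z'-z)\le0$ on the right, we obtain
\begin{equation}\label{three}
(\epsilon+w)\bigl(\tfrac h4-w\epsilon\bigr)\le2\epsilon z(h-z)+2wz'(h-z').
\end{equation}
Both $z(h-z)$ and $z'(h-z')$ are at most $h^2/4\le h/16$. Hence $w\epsilon\ge h/8$, and $\epsilon\ge h/2$. By \eqref{chain} we get $\lambda\le2$ and $h/2\le z'\le z$, so that \eqref{three} implies
\begin{equation}\label{four}
\tfrac14(h-\epsilon)\le2z'(h-z').
\end{equation}

Since $\lambda\le2$, Lemma \ref{small} gives $v<0$, that is, $2u<(\lambda-1)c$. From \eqref{one} we also have $2wu\le c(h-z)$. Multiply these two inequalities by $z$ and by $\lambda$ respectively, add, and divide by $c=z+\lambda w$. The result is $2u<\lambda h-z\le\lambda h-z'$. Substituting in \eqref{two},
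\[ (\tfrac14+\epsilon)(h-\epsilon)<2\epsilon(\lambda h-z')+2(z'-\lambda\epsilon)(h-z')=2z'(h-\epsilon-c')\le2z'(h-\epsilon). \]
As $h\ge\epsilon$, this forces $\epsilon<2z'-\frac14$, and in particular $2z'>\frac14$. Now \eqref{four} and $h\le\frac14$ give
\[ 0>h\bigl(\tfrac14-2z'\bigr)+2z'^2-\tfrac12z'+\tfrac1{16}\ \ge\ 2\bigl(z'-\tfrac14\bigr)^2, \]
which is absurd.

\emph{Case $h=0$.} By \eqref{chain} we have $\epsilon=z=z'=c'=0$, and then \eqref{one} gives $w=\frac14$ and $u=0$. So $r=0$. The cuts with the first triple therefore have $X=0$, whence $c=1$, $\lambda=c/w=4$, and $N_{\kappa_4}(L)=0$. The second triple is $(\frac14,0,0)$.

We return to the original scale. For suitable $\lambda'\le 4$ arbitrarily close to $4$, the sheaf $X=X_{\lambda'}$ has the same rank, $c_1$ and $\ch_2$ as $\OO(1)^{\oplus d/4}$. Its Harder-Narasimhan slopes are at least $\lambda'-3$ and have bounded denominators, so we may assume that they are at least $1$. Its torsion subsheaf then has $c_1=0$ and injects into $L$, so it vanishes. Thus $X(-1)$ is a slope semistable sheaf with $c_1=\ch_2=0$. By Bogomolov's inequality $X^{\vee\vee}/X$ has finite length. By \cite[Thm.~2]{Simpson}, a reflexive semistable sheaf with $c_1=\ch_2=0$ is an iterated extension of flat unitary bundles, so on $\PP^3$ it is trivial. Hence $X^{\vee\vee}\simeq\OO(1)^{\oplus d/4}$. Since $L$ has depth two at the closed points of $S$, the nonzero map $X\to L$ extends to $X^{\vee\vee}$. This contradicts $H^0(L(-1))=0$.
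\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Suppose that a regular pair violates \eqref{bound}. By \eqref{hilb} it satisfies \eqref{absurd}, so Section \ref{tilt} applies. Lemma \ref{jump} and Lemma \ref{small}, with $\lambda=\lambda_0$, give $\theta\le9/8$ and $v_{\lambda_0}<0$. The first inequality means that $\lambda_0=1$. But $v_1\ge0$ by Lemma \ref{constraints}(i), a contradiction.

Conversely, suppose that \eqref{bound} holds. After twisting and dualizing we may assume that $e-\binom d2=m$. Define $s$ by \eqref{ms}. Then $s\equiv m\pmod2$ and $s\le d-1$. If $s\le m$ we apply Proposition \ref{degeneration}. If $s>m$ we apply Proposition \ref{matrices}(i) with
\[ a=\frac{s+m}2,\qquad b=d-s,\qquad c=\frac{s-m}2 . \qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{picard}}
\begin{proof}
In the notation of the previous proof we now have $s\le d-2$. If $s\le m$ the first assertion is contained in Proposition \ref{degeneration}. If $s>m$, then $b\ge2$, and it follows from Proposition \ref{matrices}(ii), since regularity is an open condition.

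The germ $\NL(S,L)$ lies in a branch of some component of $\NL_d$. That branch lies in $\NL(S,M)$ for some $M\in\Pic(S)\smallsetminus\ZZ H$, and $\NL(S,M)=\NL(S,L)$. So the component has codimension $p_g$. The Picard group of its very general member contains $H$ and $L$, and embeds in $\Pic(S)$ by specialization.
\end{proof}

\subsection{Proof of Corollary \ref{curves}}
\begin{proof}
Set $k=2g-2-(d-4)e$ and $\delta=e^2-dk$. The upper bound for $g$ says that \eqref{bound} is strict, so we can take $(S,L)$ as in Theorem \ref{picard}. The lower bound gives $k\ge3de$. Hence $e>3d^2$ and $\delta<(e-d^2)(e-2d^2)$.

We claim that $L-dH$ is nef. Let $\Gamma\sim iL+jH$ be an irreducible curve of degree $n$. By adjunction $\Gamma^2\ge-dn$, so that $i^2\delta=n^2-d\,\Gamma^2\le n(n+d^2)$. We have $d\,(L-dH)\cdot\Gamma=(e-d^2)n-i\delta$. If this is negative, then $i\ge1$ and $n<i(e-2d^2)$, whence
\[ i^2\delta\le n(n+d^2)<i\,n(e-d^2)<i^2\delta . \]
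This proves the claim. By Kodaira vanishing the sheaf $L(-1)=K_S+3H+(L-dH)$ is then $0$-regular in the sense of Castelnuovo and Mumford. So $L$ is very ample, and a general $C\in|L|$ has the required properties.
\end{proof}

\end{document}
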